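\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}[section]

\begin{document}

\title{Exact stability for the theorems of Nosal and Nikiforov}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Nosal and Nikiforov proved that $\lambda^2(G)\le (1-\frac1r)2m$ for every $K_{r+1}$-free graph $G$ with $m$ edges. Lin, Ning and Wu, Zhai and Shu, and Li, Feng and Peng sharpened this bound for triangle-free graphs that are not bipartite. We treat all cliques, and graphs that cannot be made $r$-partite by deleting fewer than $D$ edges, for every $D$ up to a small constant times $m$. We prove that the spectral radius of such a graph is at most that of a weighted blow-up, subject to the same constraints, of one fixed graph on $2r+1$ vertices. This is the spectral counterpart of the exact stability theorem of Kor\'andi, Roberts and Scott, with different extremal graphs. For $r=2$ and $D=s^2$, we show that $\lambda(G)$ is at most the largest root of $(x-s)(x^2-m+2s^2)=s^3$, with equality only for the blow-up of $C_5$ with four parts of size $s$. The bound of Zhai and Shu corresponds to $s=1$. For $r\ge3$ and $D=o(m)$, we obtain
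\[
\lambda^2(G)\le 2\Bigl(1-\frac1r\Bigr)\Bigl(m-rD+\Bigl(\frac{r^5}{8(r-1)}+o(1)\Bigr)\frac{D^2}{m}\Bigr),
\]
where every coefficient is best possible. The proofs use a maximum cut weighted by the Perron vector, random independent sets, biased random colorings and symmetrization.
\end{abstract}

\section{Introduction}

All graphs in this paper are finite and simple. We write $e(G)$ or $m$ for the number of edges of a graph $G$, and $\lambda(G)$ for its \emph{spectral radius}, the largest eigenvalue of its adjacency matrix. Let $D_r(G)$ be the least number of edges whose deletion makes $G$ $r$-partite. Our subject is the trade-off between these three parameters in graphs without a clique $K_{r+1}$.

\subsection{Spectral extremal problems with given size}

The starting point is the following theorem, whose case $r=2$ is due to Nosal.

\begin{theorem}[Nosal \cite{Nosal}, Nikiforov \cite{Nik}]\label{thm-NN}
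If $r\ge2$ and $G$ is a $K_{r+1}$-free graph with $m$ edges, then $\lambda^2(G)\le(1-\frac1r)2m$.
\end{theorem}

As $\lambda(G)\ge 2m/n$ for a graph of order $n$, this contains the Tur\'an bound $m\le(1-\frac1r)\frac{n^2}2$. We measure the slack in Theorem \ref{thm-NN} by the \emph{deficit}
\[
\Delta_r(G):=e(G)-\frac{r}{2(r-1)}\lambda^2(G)\ge0 .
\]
Li, Liu and Zhang \cite{LLZ} proved a stability theorem: a $K_{r+1}$-free graph of deficit $o(m)$ differs from a complete $r$-partite graph in $o(m)$ edges. Fang, Lin and Zhai \cite{FLZ} extended it to graphs with few copies of the forbidden graph, and Li, Liu and Ning \cite{LLN} gave an explicit polynomial dependence for $r=2$. For triangle-free graphs there is also the elementary bound
\begin{equation}\label{eq-easy}
\lambda^2(G)\le m-D_2(G).
\end{equation}
It holds because each row sum of the squared adjacency matrix counts the edges leaving a neighborhood.

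\subsection{Graphs that are not $r$-partite}

Sharp results are known under the hypothesis $D_r(G)\ge1$. Lin, Ning and Wu \cite{LNW} showed that $C_5$ is the only non-bipartite triangle-free graph with $\lambda^2(G)\ge m-1$, up to isolated vertices. Let $C_5(a_1,\dots,a_5)$ be the blow-up of the $5$-cycle whose parts have sizes $a_1,\dots,a_5$ in cyclic order. For real $m\ge5$, let $\beta(m)$ be the largest root of
\[
(x-1)(x^2-m+2)=1 .
\]

\begin{theorem}[Zhai--Shu \cite{ZS}]\label{thm-ZS}
Every non-bipartite triangle-free graph $G$ with $m$ edges and no isolated vertices satisfies $\lambda(G)\le\beta(m)$. Equality holds exactly for $G=C_5(\frac{m-3}2,1,1,1,1)$.
\end{theorem}

Equality requires $m$ to be odd. Li, Feng and Peng \cite{LFP} found the extremal graphs for large even $m$. For $r\ge3$, Wang and Shu \cite{WS} recently described the $K_{r+1}$-free graphs of bounded deficit, and proved a bound for non-$r$-partite graphs that is attained for infinitely many $m$. In all these results the deficit of the extremal graphs is bounded by a constant.

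\subsection{The question of exact stability}

The two groups of results above are the two ends of one problem.

\begin{question}\label{ques}
How large can $\lambda(G)$ be if $G$ is a $K_{r+1}$-free graph with $m$ edges and $D_r(G)\ge D$?
\end{question}

The corresponding problem for Tur\'an's theorem has a long history. Erd\H{o}s, Gy\H{o}ri and Simonovits \cite{EGS} proved that blow-ups of $C_5$ maximize $D_2$ among triangle-free graphs of large order $n$ and given size at least $n^2/5$. F\"uredi \cite{Fur} gave a linear bound on $D_r$ for all $r$, which was improved by Balogh, Clemen, Lavrov, Lidick\'y and Pfender \cite{BCLLP}. Kor\'andi, Roberts and Scott \cite{KRS} then proved an \emph{exact stability theorem}: within $\delta_rn^2$ edges of the Tur\'an number, $D_r$ is maximized by blow-ups of the join $C_5\vee K_{r-2}$.

We answer Question \ref{ques} in the analogous range $D\le\delta_rm$. Since the best graph of a given size depends on the arithmetic of $m$, as \cite{LFP} shows, we allow blow-ups with real part sizes.

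\begin{definition}[Weighted graphs and the graph $H_r$]
A weighted graph $H$ has a weight $n_v>0$ at each vertex. Its edge $uv$ has weight $n_un_v$, and $e(H)$ and $D_r(H)$ are computed with these edge weights. We define $\lambda(H)$ as the largest eigenvalue of the matrix with entries $\sqrt{n_un_v}$ on edges and $0$ elsewhere.

The graph $H_r$ is obtained from the complete $r$-partite graph with parts $\{u_1,v_1\},\dots,\{u_r,v_r\}$ by deleting the edge $u_1u_2$ and adding a vertex $u_0$ adjacent to $u_1,\dots,u_r$.
\end{definition}

For integer weights, these three parameters are those of the usual blow-up, since some optimal coloring of a blow-up is constant on each part. The graph $H_r$ is $K_{r+1}$-free, and $H_2=C_5$.

\begin{theorem}[Main result]\label{thm-main}
For every $r\ge2$ there is $\delta_r>0$ with the following property. Let $G$ be a $K_{r+1}$-free graph with $m$ edges and $D_r(G)\ge D$, where $0<D\le\delta_rm$. Then there is a weighted copy $G^*$ of $H_r$ with
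\[
e(G^*)\le m,\qquad D_r(G^*)\ge D,\qquad \lambda(G^*)\ge\lambda(G).
\]
\end{theorem}

For triangle-free graphs we find the optimal weights and all cases of equality.

\begin{theorem}\label{thm-two}
Let $G$ be a triangle-free graph with $m$ edges and no isolated vertices. If $s>0$ is a real number with $D_2(G)\ge s^2$ and $s^2\le\delta_2m$, then
\[
\lambda(G)\le s\,\beta(m/s^2).
\]
Equality holds if and only if $s$ and $a=\frac{m-3s^2}{2s}$ are integers and $G=C_5(a,s,s,s,s)$.
\end{theorem}

For $D=s^2=o(m)$, this reads $\lambda^2(G)\le m-2D+(1+o(1))D^{3/2}/\sqrt m$. For larger cliques the last term has a different order.

\begin{theorem}\label{thm-r}
Fix $r\ge3$. If $G$ is a $K_{r+1}$-free graph with $m$ edges and $D_r(G)\ge D>0$, then
\[
\lambda^2(G)\le 2\Bigl(1-\frac1r\Bigr)\Bigl(m-rD+\Bigl(\frac{r^5}{8(r-1)}+o(1)\Bigr)\frac{D^2}{m}\Bigr),
\]
where $o(1)\to0$ as $D/m\to0$. There are ordinary blow-ups of $H_r$ with $D/m\to0$ that attain this bound.
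\end{theorem}

Both theorems give $\Delta_r(G)\ge(r-o(1))D$. Taking $D$ slightly larger than $(\frac1r+\varepsilon)\Delta_r(G)$, we obtain a spectral form of F\"uredi's theorem with the optimal constant.

\begin{corollary}\label{cor}
For all $r\ge2$ and $\varepsilon>0$ there is $\delta>0$ such that every $K_{r+1}$-free graph $G$ with $\Delta_r(G)\le\delta e(G)$ can be made $r$-partite by deleting at most $(\frac1r+\varepsilon)\Delta_r(G)$ edges. The constant $\frac1r$ cannot be lowered.
\end{corollary}

For $r\ge3$ the complement of $H_r$ is connected, so our extremal graphs are not the joins that appear in \cite{KRS}. The graph found by Wang and Shu \cite{WS} for $D=1$ is a blow-up of $H_r$ in which $u_0,\dots,u_r$ have weight $1$. Real weights do not detect the loss caused by integrality, so our theorems do not imply the finer results of \cite{LFP,WS} for $D=1$.

\medskip\noindent
{\bf Outline of the paper.} Section \ref{sec2} contains the constructions, the general lemmas and an overview. We treat $r=2$ in Section \ref{sec3} and $r\ge3$ in Section \ref{sec4}. Section \ref{sec5} lists open problems.

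\medskip\noindent
{\bf Notation.} We write $N(v)$ for the neighborhood of $v$ and $N(S)$ for the union of the neighborhoods of the vertices in $S$. The numbers of edges inside $S$ and between disjoint sets $S,S'$ are $e(S)$ and $e(S,S')$. For a function $w\ge0$ on the vertices, let $w(S)=\sum_{v\in S}w_v$. Let $\alpha_w(S)$ be the largest value of $w(I)$ over independent sets $I\subseteq S$, and call the sets attaining it \emph{optimal}. Then $\kappa_w(S):=w(S)-\alpha_w(S)$ is the least weight of a vertex cover of $G[S]$.

\section{Preliminaries and outline of the proof}\label{sec2}

\subsection{The extremal graphs}

\begin{lemma}\label{lem-C5}
Let $a\ge s>0$ be real. The weighted graph $C_5(a,s,s,s,s)$ has size $m=2as+3s^2$, satisfies $D_2=s^2$, and has spectral radius $s\beta(m/s^2)$.
\end{lemma}

\begin{proof}
The first two statements are clear. Give the Perron vector the value $1$ on the two neighbors of the vertex of weight $a$. Its other values are $2s/\lambda$ and $s/(\lambda-s)$, so $\lambda>s$ and $\lambda=2as/\lambda+s^2/(\lambda-s)$. This rearranges to $(\lambda-s)(\lambda^2-m+2s^2)=s^3$. Both factors are positive and increase with $\lambda$, so $\lambda$ is the largest root of this equation, which is $s\beta(m/s^2)$.
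\end{proof}

Let $H_r(k,y;n_1,\dots,n_r)$ be the weighted copy of $H_r$ in which $u_0$ has weight $k$, each of $u_1,\dots,u_r$ has weight $y$, and $v_i$ has weight $n_i$.

\begin{lemma}\label{lem-Hr}
Let $r\ge3$ and $H=H_r(k,y;n_1,\dots,n_r)$.

(a) If $k,y\le\min_in_i$, then $D_r(H)\ge ky$.

(b) Let $0<y\le n/2$, $k=2(r-1)n/r^2$ and $n_1=\dots=n_r=n-y$. Then, with $D=ky$,
\[
D_r(H)\ge D,\qquad e(H)=\tbinom r2n^2+rD-y^2,\qquad\lambda(H)\ge(r-1)n.
\]
\end{lemma}

\begin{proof}
(a) Consider an $r$-coloring. If no edge $v_iv_j$ or $u_iv_j$ is monochromatic, then $u_1,\dots,u_r$ use all $r$ colors, so some edge $u_0u_i$ is monochromatic. All these edges have weight at least $ky$.

(b) Only the last statement needs proof. Put $x_{u_0}=ry/((r-1)n)$ and $x_v=1$ elsewhere. Then
\[
2\sum_{uv\in E(H)}n_un_vx_ux_v-(r-1)n\sum_vn_vx_v^2=-2y^2+\frac{kr^2y^2}{(r-1)n}=0,
\]
and the Rayleigh principle applies.
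\end{proof}

\subsection{Lemmas on weighted graphs}

By homogeneity and continuity, Theorem \ref{thm-NN} holds for weighted graphs. We also use the weighted Mantel theorem: a triangle-free graph with positive weights $w$ satisfies $\sum_{uv\in E}w_uw_v\le w(V)^2/4$, with equality only if it is complete bipartite with parts of equal weight.

\begin{lemma}[after F\"uredi \cite{Fur}]\label{lem-Fur}
Let $G$ be $K_{r+1}$-free, let $p\ge0$ satisfy $p(V(G))=r$, and put $\xi=\binom r2-\sum_{uv\in E(G)}p_up_v$. Then $\xi\ge0$, and $V(G)$ has a partition $P_1,\dots,P_r$ with
\[
\frac12\sum_{i=1}^r(p(P_i)-1)^2+\sum_{uv}p_up_v\le2\xi,
\]
where the second sum runs over non-adjacent pairs in different parts.
\end{lemma}

\begin{proof}
F\"uredi proved that $D_r(G)\le(1-\frac1r)\frac{n^2}2-e(G)$ for every $K_{r+1}$-free graph of order $n$. Applying this to blow-ups and using continuity, we get a partition in which the edges inside the parts have weight $\xi'\le\xi$. The left-hand side above equals $\xi+\xi'$.
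\end{proof}

\begin{lemma}[weighted form of Hajnal's lemma \cite{Haj}]\label{lem-Haj}
If a non-empty family of optimal subsets of $S$ has intersection $I$ and union $U$, then $w(I)+w(U)\ge2\alpha_w(S)$.
\end{lemma}

\begin{proof}
Equality holds for a single set. If an optimal set $J$ is added to the family, then $(J\cap U)\cup I$ is independent, so $w(I\setminus J)\le w(J\setminus U)$. Hence $w(I)+w(U)$ does not decrease.
\end{proof}

\begin{lemma}\label{lem-prod}
Let $A,B$ be disjoint vertex sets in a triangle-free graph, and let $w\ge0$. Then
\[
\sum_{u\in A,\ v\in B,\ uv\in E}w_uw_v\le\alpha_w(A)\alpha_w(B)+\kappa_w(A)\kappa_w(B).
\]
\end{lemma}

\begin{proof}
Among the functions $0\le p\le w$ on $A$ with $\kappa_p(A)=\kappa_w(A)$, choose one that minimizes $p(A)$. Every vertex $u$ with $p_u>0$ lies in some vertex cover of minimum $p$-weight, as otherwise $p_u$ could be lowered. So the intersection of all optimal sets for $p$ has weight $0$. Lemma \ref{lem-Haj} gives $p(A)\ge2\alpha_p(A)$, that is, $\alpha_p(A)\le\kappa_w(A)$.

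Put $q=w-p$ on $A$. Then $q(A)+\alpha_p(A)=\alpha_w(A)$. Since neighborhoods are independent, the sum in the lemma is at most
\[
q(A)\alpha_w(B)+\alpha_p(A)w(B)=\alpha_w(A)\alpha_w(B)+\alpha_p(A)\kappa_w(B).\qedhere
\]
\end{proof}

The next lemma is a variant of the entropy splitting of Csisz\'ar, K\"orner, Lov\'asz, Marton and Simonyi \cite{CKLMS}.

\begin{lemma}\label{lem-ent}
Let $\pi>0$ on a vertex set $S$, and let $0<\tau<1$. There is a random independent set $I\subseteq S$ such that, with
\[
c_v=\tau+(1-\tau)\Pr(v\in I),\qquad w_v=\pi_v/c_v,
\]
the set $I$ is always optimal for $w$. Moreover, $\pi(S)=\alpha_w(S)+\tau\kappa_w(S)$.
\end{lemma}

\begin{proof}
Choose the distribution of $I$ to maximize $\sum_v\pi_v\log c_v$. The derivative towards the point mass at an independent set $J$ is $(1-\tau)(w(J)-\mathbb E\,w(I))$, and it cannot be positive. Thus $\mathbb E\,w(I)=\alpha_w(S)$. Finally, $\pi(S)=\sum_vc_vw_v=\tau w(S)+(1-\tau)\alpha_w(S)$.
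\end{proof}

\subsection{Proof overview}

The method of \cite{LNW,LFP} excludes small induced subgraphs by eigenvalue interlacing. Once the deficit is unbounded, every fixed $K_{r+1}$-free graph can occur as an induced subgraph. We therefore construct good colorings directly from the Perron vector.

For $r=2$ we combine two colorings. The first is a cut $(A,B)$ that is maximum for Perron weights on the edges. The second keeps random independent sets $I_A\subseteq A$ and $I_B\subseteq B$ on opposite sides and colors the other vertices at random. The key inequality is
\[
\tau\,e(A,B)+(1-\tau)\,\mathbb E\,e(I_A,I_B)\ge\lambda^2(G)
\]
for a suitable $\tau$. It is tight for $C_5(a,s,s,s,s)$.

For $r\ge3$, the vertices with a small Perron entry are colored almost uniformly at random, which explains the coefficient $r$. A slight bias in this coloring shows that they can all be replaced by copies of a single vertex. Zykov symmetrization, which is also used in \cite{KRS}, then reduces the graph to $H_r$. Each error term is absorbed by a gain proportional to the same quantity, so the final comparison is exact.

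\section{Proof for triangle-free graphs}\label{sec3}

Let $G,m,s$ be as in Theorem \ref{thm-two}, with $\delta_2$ sufficiently small, and suppose that $\lambda:=\lambda(G)\ge s\beta(m/s^2)$. We shall prove that $G=C_5(a,s,s,s,s)$. By Lemma \ref{lem-C5}, this gives Theorem \ref{thm-two} and the case $r=2$ of Theorem \ref{thm-main}. We may assume that $G$ is connected. Indeed, gluing the components at one vertex preserves $m$, $D_2$ and triangle-freeness, and strictly increases $\lambda$.

Put $g=1/\lambda$, $s_0=gs$ and $\gamma=g^2m-1\ge0$. Our assumption gives $\lambda^2>m-2s^2$, so $s_0$ is small. It also gives $(\lambda-s)(\lambda^2-m+2s^2)\ge s^3$, that is,
\begin{equation}\label{eq-gamma}
\gamma\le2s_0^2-\frac{s_0^3}{1-s_0}.
\end{equation}

Let $x>0$ be a Perron vector and $\pi_v=x_v^2$. Call $gx_ux_v$ the \emph{flow} of the edge $uv$. The edges at $v$ have total flow $\pi_v$. Choose a partition $V(G)=A\cup B$ that maximizes the flow of the set $E(A,B)$ of crossing edges, and scale $x$ so that this flow is $1$. Let $F_A,F_B$ be the total flows inside $A,B$, and let $\varphi_v$ be the flow of the crossing edges at $v$. Then $\pi(A)=1+2F_A$ and $\pi(B)=1+2F_B$. By maximality,
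\begin{equation}\label{eq-max}
\varphi_v\ge\pi_v/2\ \text{ for all }v,\qquad\pi(J)\le1\ \text{ for every independent set }J.
\end{equation}
Define $t_A=g\sqrt{e(A)}$, $t_B=g\sqrt{e(B)}$ and $t=\sqrt{t_A^2+t_B^2}$. Since $D_2(G)\ge s^2$, we have $t\ge s_0$.

\begin{lemma}\label{lem-rough}
We have
\[
t^2+\sum_{uv\in E(A,B)}(g-x_ux_v)^2+\sum_{u\in A,\ v\in B,\ uv\notin E(G)}\pi_u\pi_v\le4\gamma,
\]
and $F_A+F_B\le\gamma$.
\end{lemma}

\begin{proof}
The eigenvalue equation, Cauchy--Schwarz and (\ref{eq-max}) give $\pi_u\le g^2d(u)\pi(N(u))\le g^2d(u)$. Summing over $u$ yields $F_A+F_B\le\gamma$. The left-hand side of the first inequality equals $g^2m-2+\pi(A)\pi(B)\le\gamma-1+(1+\gamma)^2\le4\gamma$.
\end{proof}

In particular $t^2\le8s_0^2$. Put
\[
\tau=\frac t{1-t}.
\]
Then $\gamma\le2\tau^2$, and $\tau\to0$ as $\delta_2\to0$. Apply Lemma \ref{lem-ent} to $A$ and to $B$. This gives random sets $I_A,I_B$, which we sample independently, and functions $c,w$ on $V(G)$. Write $\alpha_A=\alpha_w(A)$ and $\kappa_A=\kappa_w(A)$, so that
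\begin{equation}\label{eq-split}
1+2F_A=\alpha_A+\tau\kappa_A .
\end{equation}
This notation and the next two lemmas apply to $B$ as well.

\begin{lemma}\label{lem-kappa}
We have $\kappa_A=O(\tau^{4/3})$.
\end{lemma}

\begin{proof}
Choose $b\in B$ with probability $\pi_b/\pi(B)$, and let $p_u=\Pr(u\in N(b))$ for $u\in A$. With $\eta=\tau^{1/3}$, split $A$ into
\[
A_0=\{u:p_u\le\eta\},\qquad A_1=\{u:\eta<p_u<1-\eta\},\qquad A_2=\{u:p_u\ge1-\eta\}.
\]
Adjacent vertices $u,v\in A$ satisfy $p_u+p_v\le1$. So all neighbors of $A_2$ in $A$ lie in $A_0$, and $\kappa_A\le w(A_0)+w(A_1)$.

For $u\in A_0$ we have $\pi(N(u)\cap B)\le2\eta\le1/4$. Hence, by (\ref{eq-max}),
\[
\sum_{v\in N(u)\cap B}(g-x_ux_v)x_ux_v=\varphi_u-\pi_u\,\pi(N(u)\cap B)\ge\pi_u/4 .
\]
Cauchy--Schwarz gives $\pi_u\le32\eta\sum_{v\in N(u)\cap B}(g-x_ux_v)^2$. By Lemma \ref{lem-rough}, we get $w(A_0)\le\pi(A_0)/\tau\le128\eta\gamma/\tau$.

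The set $(I_A\cap A_2)\cup(N(b)\cap A_1)$ is independent and $I_A$ is optimal, so $w(N(b)\cap A_1)\le w(I_A\setminus A_2)$. Taking expectations and using $\Pr(v\in I_A)\le c_v$, we obtain $\eta\,w(A_1)\le\pi(A_0\cup A_1)$. The sum over non-edges in Lemma \ref{lem-rough} shows that $\pi(A_0\cup A_1)\le4\gamma/\eta$. Altogether, $\kappa_A\le128\eta\gamma/\tau+4\gamma/\eta^2=O(\tau^{4/3})$.
\end{proof}

The following lemma is the main step. It finds vertices at which the Perron entry can be doubled without changing $\alpha_A$.

\begin{lemma}\label{lem-key}
There is a set $U_A\subseteq A$ with the following properties. Put $w'=4w$ on $U_A$ and $w'=w$ on $A\setminus U_A$, and let
\[
\kappa'_A=\kappa_{w'}(A),\qquad\sigma_A=1+2\varphi(U_A)-\alpha_A .
\]

(a) $\alpha_{w'}(A)=\alpha_A$ and $\kappa'_A\le4\kappa_A$.

(b) $\sigma_A\ge\frac\tau4\bigl(1-\frac{t_A}t\bigr)\kappa'_A\ge0$, and $\sigma_A=0$ implies $U_A=\varnothing$.

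(c) If $t_A=t$ and $\sigma_A=0$, then $G[A]$ consists of isolated vertices and a complete bipartite graph with parts $R_1,R_2$. Moreover, $w(R_1)=w(R_2)$, and $c=\frac{1+\tau}2$ on $R_1\cup R_2$.
\end{lemma}

\begin{proof}
In this proof, neighborhoods are taken in $G[A]$. Let
\[
P=\{v\in A:\Pr(v\in I_A)=1\},\qquad L=N(P),\qquad R=A\setminus(P\cup L).
\]
The set $P$ is independent, and $I_A$ never meets $L$, so $c=\tau$ on $L$. Lemma \ref{lem-Haj}, applied to the possible values of $I_A$, gives $2w(P)+w(R)\ge2\alpha_A$. Therefore
\begin{equation}\label{eq-rho}
\rho:=\kappa_A-w(L)=w(P)+w(R)-\alpha_A\ge w(R)/2 .
\end{equation}
Choose $L'\subseteq L$ to maximize $4w(L')-w(N(L')\cap P)$. Put $P'=N(L')\cap P$, $\ell=w(L')$ and $U=U_A=L\setminus L'$. Comparing $L'$ with $\varnothing$ and with $L'\cup S$, we find that
\begin{equation}\label{eq-Hall}
w(P')\le4\ell,\qquad w\bigl(N(S)\cap(P\setminus P')\bigr)\ge4w(S)\quad\text{for all }S\subseteq U.
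\end{equation}

(a) Let $J\subseteq A$ be independent and $S=J\cap U$. Replace $S$ in $J$ by $N(S)\cap(P\setminus P')$, which is disjoint from $J$. The new set $J'$ is independent, because all neighbors of $P\setminus P'$ lie in $U$. By (\ref{eq-Hall}), $w'(J)\le w(J')\le\alpha_A$. Thus $\alpha_{w'}(A)=\alpha_A$, and $\kappa'_A=\rho+\ell+4w(U)\le4\kappa_A$.

(b) We have $\pi(U)=\tau w(U)$. By (\ref{eq-max}), $2\varphi(U)\ge\tau w(U)$, and the edges of $G[A]$ that meet $U$ have total flow at most $\tau w(U)/2$.

Let $E'$ be the set of the other edges of $G[A]$. Each of them lies inside $R$ or joins $L'$ to $L'\cup P'\cup R$. Put $k=(1+\tau)/2$. Adjacent vertices of $A$ satisfy $c_u+c_v\le2k$, so $c_uc_v\le k^2$. By the weighted Mantel theorem for $G[R]$, together with (\ref{eq-rho}) and (\ref{eq-Hall}),
\begin{equation}\label{eq-Mantel}
\sum_{uv\in E'}\pi_u\pi_v\le\frac{k^2w(R)^2}4+\tau\ell\,(5\ell+w(R))\le k^2\rho^2+2\tau\rho\ell+5\tau\ell^2\le k^2\Bigl(\rho+\frac\ell2\Bigr)^2,
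\end{equation}
where the last step uses $\tau\le1/80$. By Cauchy--Schwarz, the flow of $E'$ is at most $t_Ak(\rho+\ell/2)$. Our choice of $\tau$ means that $2k=\tau/t$. Hence
\[
2F_A\le\tau w(U)+\tau\frac{t_A}t\Bigl(\rho+\frac\ell2\Bigr).
\]
By (\ref{eq-split}), $\sigma_A=2\varphi(U)+\tau\kappa_A-2F_A$, and $\kappa_A=\rho+\ell+w(U)$. It follows that
\begin{equation}\label{eq-sigma}
\sigma_A\ge\tau\Bigl(w(U)+\frac\ell2+\Bigl(1-\frac{t_A}t\Bigr)\Bigl(\rho+\frac\ell2\Bigr)\Bigr),
\end{equation}
which proves (b).

(c) Here (\ref{eq-sigma}) forces $L=\varnothing$ and equality throughout (\ref{eq-Mantel}). So the vertices of $P$ are isolated in $G[A]$, and $G[R]$ has an edge since $t_A>0$. Equality in the weighted Mantel theorem and in $c_uc_v\le k^2$ gives the remaining statements.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm-two}}]
Define
\[
\Phi=g^2\bigl(\tau\,e(A,B)+(1-\tau)\,\mathbb E\,e(I_A,I_B)\bigr).
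\]
We first show that $\Phi\ge1$. For a crossing edge $uv$, let $p=\Pr(u\in I_A)$ and $q=\Pr(v\in I_B)$. Then $\tau+(1-\tau)pq-c_uc_v=\tau(1-\tau)(1-p)(1-q)\ge0$. Hence $\Phi\ge\sum_{E(A,B)}g^2c_uc_v$.

Let $x'=2x$ on $U_A\cup U_B$ and $x'=x$ elsewhere, so that $(x'_v)^2=c_vw'_v$. We have
\[
\sum_{uv\in E(A,B)}gx'_ux'_v\ge\Gamma:=1+\varphi(U_A)+\varphi(U_B).
\]
Cauchy--Schwarz, Lemma \ref{lem-prod} and Lemma \ref{lem-key}(a) give
\begin{equation}\label{eq-CS}
\Gamma^2\le\Bigl(\sum_{uv\in E(A,B)}g^2c_uc_v\Bigr)\Bigl(\sum_{uv\in E(A,B)}w'_uw'_v\Bigr)\le\Phi\cdot(\alpha_A\alpha_B+\kappa'_A\kappa'_B).
\end{equation}
On the other hand, $2\Gamma=\alpha_A+\alpha_B+\sigma_A+\sigma_B$ and $\Gamma\ge1$, so
\[
\Gamma^2-\alpha_A\alpha_B\ge\Gamma^2-\Bigl(\frac{\alpha_A+\alpha_B}2\Bigr)^2\ge\frac{\sigma_A+\sigma_B}2 .
\]
By symmetry, assume that $t_B\le t_A$. Then $1-t_B/t>1/4$, so $\sigma_B\ge\tau\kappa'_B/16$. Lemma \ref{lem-kappa} gives $\kappa'_A\le4\kappa_A\le\tau/64$, and hence $\kappa'_A\kappa'_B\le\sigma_B/4$. Therefore
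\[
\Gamma^2\ge\alpha_A\alpha_B+\kappa'_A\kappa'_B+\frac{\sigma_A+\sigma_B}4 .
\]
Comparing with (\ref{eq-CS}), we get $\Phi\ge1$, with equality only if $\sigma_A=\sigma_B=0$.

Next we bound $\Phi$ from above, by a random cut of the kind used in \cite{EFPS}. Put $I_A$ and $I_B$ on opposite sides, and place every other vertex independently at random. Each edge not joining $I_A$ to $I_B$ is uncut with probability $1/2$. Thus, for all values of $I_A$ and $I_B$,
\begin{equation}\label{eq-cut}
e(I_A,I_B)\le m-2s^2 .
\end{equation}
Hence $1\le\Phi\le\tau(1+\gamma-t^2)+(1-\tau)(1+\gamma-2s_0^2)$, which says that
\[
\gamma\ge2s_0^2-h(t),\qquad\text{where }h(t)=\frac{t(2s_0^2-t^2)}{1-t}.
\]
We have $(1-t)^2h'(t)=2s_0^2-3t^2+2t^3<0$ for $s_0\le t<1/2$, and (\ref{eq-gamma}) states that $\gamma\le2s_0^2-h(s_0)$. Consequently $t=s_0$ and $\Phi=1$. Moreover, $\sigma_A=\sigma_B=0$, and equality holds in (\ref{eq-CS}) and (\ref{eq-cut}).

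It remains to identify $G$. By Lemma \ref{lem-key}(b), $U_A=U_B=\varnothing$ and $\kappa'_B=0$. So $B$ is independent, $I_B=B$, $c=1$ on $B$, and $t_A=t$. Take $R_1,R_2$ from Lemma \ref{lem-key}(c), and let $P=A\setminus(R_1\cup R_2)$. The optimal subsets of $A$ are $P\cup R_1$ and $P\cup R_2$. The set $P$ is non-empty, since $w(P)=\alpha_A-\kappa_A>0$ by (\ref{eq-split}) and Lemma \ref{lem-kappa}.

Equality in the second step of (\ref{eq-CS}) means that $\sum_{b\in B}w_b\,w(N(b))=\alpha_Aw(B)$. So $B=B_1\cup B_2$, where the vertices of $B_i$ have neighborhood $P\cup R_i$. Both $B_1$ and $B_2$ are non-empty by (\ref{eq-max}).

Equality in the first step of (\ref{eq-CS}) means that $x_ux_b/c_u$ is the same for all edges $ub$ with $b\in B$. Taking $u\in P$ shows that $x$ is constant on $B$. It is then constant on $R_1\cup R_2$ too. As $\pi(R_1)=\pi(R_2)$ and $e(A)=s^2$, we get $|R_1|=|R_2|=s$. The eigenvalue equations at $R_1$ and $R_2$ give $|B_1|=|B_2|$. Finally, equality in (\ref{eq-cut}) gives $s^2+s|B_1|=2s^2$. Hence $G=C_5(|P|,s,s,s,s)$.
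\end{proof}

\section{Proof for larger cliques}\label{sec4}

Fix $r\ge3$. To prove Theorems \ref{thm-main} and \ref{thm-r}, it suffices to consider a sequence of pairs $(G,D)$ as in their statements with $D/m\to0$, and to prove the conclusions for all but finitely many terms. All asymptotic notation refers to this sequence and is uniform over the vertices. For $X\ge0$, the symbol $o(X)$ means $o(1)\cdot X$. The constants in $O(\cdot)$ depend only on $r$.

Choose real numbers $n$ and $y_0$ with
\[
m=\tbinom r2n^2+rD-y_0^2,\qquad y_0=\frac{r^2D}{2(r-1)n}>0.
\]
Then $\binom r2n^2=(1+o(1))m$, $y_0=o(n)$, and
\begin{equation}\label{eq-y0}
y_0^2=\Bigl(\frac{r^5}{8(r-1)}+o(1)\Bigr)\frac{D^2}m .
\end{equation}
Lemma \ref{lem-Hr}(b) gives a weighted copy of $H_r$ with size $m$, with $D_r\ge D$, and with spectral radius at least $(r-1)n$. Its deficit is at most $rD-y_0^2$. Starting instead from integers $y_0=o(n)$ and $n$ with $r^2\mid n$, we get ordinary blow-ups, which proves the sharpness statement of Theorem \ref{thm-r}.

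If $\lambda(G)<(r-1)n$, both conclusions follow. So assume that $\lambda(G)\ge(r-1)n$. Then
\begin{equation}\label{eq-assume}
\Delta:=\Delta_r(G)\le rD-y_0^2 .
\end{equation}

\subsection{Normalization and the rough structure}

Give every vertex of $G$ the weight $(r-1)/\lambda(G)$, and rescale $m,D,\Delta,n,y_0$ accordingly. Now $G$ has spectral radius
\[
\lambda:=r-1,
\]
and $m=\binom r2+\Delta$, $n=1+o(1)$ and $\Delta<rD=o(1)$.

\emph{For the rest of this section, all sums over vertices and edges are taken with respect to the weights.} Thus a term indexed by $v$ carries the factor $n_v$, a term indexed by $uv$ carries the factor $n_un_v$, and $|S|$ is the total weight of $S$. For a weighted graph $H$, a function $x$ on its vertices and a number $\mu$, put
\[
Q(H,x)=2\sum_{uv\in E(H)}x_ux_v-\lambda\sum_vx_v^2,\qquad J_\mu(H,x)=e(H)-\mu Q(H,x).
\]
If $Q(H,x)=0$ for some $x\ne0$, then $\lambda(H)\ge\lambda$.

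Let $x\ge0$ be an eigenvector of $G$, so that $\lambda x_v=\sum_{u\in N(v)}x_u$, with $\sum_vx_v^2=r$. Write $\pi(S)=\sum_{v\in S}x_v^2$. Then $Q(G,x)=0$ and $\sum_{uv\in E(G)}x_ux_v=\binom r2$. Hence
\begin{equation}\label{eq-id}
\Delta=\sum_{uv\in E(G)}(1-x_ux_v)^2+\Bigl(\tbinom r2-\sum_{uv\in E(G)}x_u^2x_v^2\Bigr).
\end{equation}
Both terms are non-negative, the second by Lemma \ref{lem-Fur}. This identity records the two losses in Nikiforov's proof \cite{Nik} of Theorem \ref{thm-NN}.

\begin{claim}\label{cl-core}
There are disjoint sets $W_1,\dots,W_r$, with union $W$, such that:

(a) $|W_i|=1+o(1)$, $\pi(V(G)\setminus W)=o(1)$, and $x_v=1+o(1)$ for $v\in W$;

(b) the non-neighbors in $W\setminus W_i$ of each $v\in W_i$ have weight $o(1)$;

(c) every $v\in V(G)$ has an index $i(v)$ with $|N(v)\cap W_{i(v)}|=o(1)$.
\end{claim}

\begin{proof}
Apply Lemma \ref{lem-Fur} to the measure $\pi$. By (\ref{eq-id}), we get parts $P_i$ with $\pi(P_i)=1+o(1)$, and the non-adjacent pairs in different parts have $\pi$-weight $o(1)$. Choose $z_i\in P_i$ independently, with probabilities proportional to $\pi$. With probability $1-o(1)$ these vertices form a clique. Since
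\[
(1-x_ux_v)^2=x_u^2x_v^2\Bigl(\frac1{x_ux_v}-1\Bigr)^2
\]
whenever $x_ux_v>0$, the identity (\ref{eq-id}) also gives $x_{z_i}x_{z_j}=1+o(1)$ for all $i\ne j$, with probability $1-o(1)$. As $r\ge3$, this forces $x_{z_i}=1+o(1)$. By Markov's inequality, we obtain (a) and (b) after removing a set of $\pi$-measure $o(1)$ from each $P_i$.

For (c), suppose that $|N(v)\cap W_i|\ge a>0$ for all $i$. A random transversal of these $r$ sets always contains a non-adjacent pair. So the non-adjacent pairs between different sets $W_i$ have weight at least $a^2$, and (b) gives $a=o(1)$.
\end{proof}

Fix a small constant $\varepsilon=\varepsilon(r)>0$, and split $V(G)$ into
\[
C=\{v:|N(v)\cap W|\ge\lambda-\varepsilon,\ x_v\le1+\varepsilon\},\qquad T=\{v:x_v<\varepsilon\},\qquad M=V(G)\setminus(C\cup T).
\]
We have $W\subseteq C$, and the eigenvalue equation gives $x_v\ge1-\varepsilon$ on $C$. Put
\[
L=C\cup M,\qquad V_i=\{v\in L:i(v)=i\},\qquad\omega=\pi(M).
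\]
Then $W_i\subseteq V_i$. As $x\ge\varepsilon$ on $L$, we have $|L\setminus W|=o(1)$ and $|M|\le\omega/\varepsilon^2$. Define $\tilde x=x$ on $C$ and $\tilde x=1$ on $M$.

Each set $V_i\cap C$ is independent. Indeed, two adjacent vertices in it would have common neighbors of weight at least $1-3\varepsilon$ in every $W_j$ with $j\ne i$, and Claim \ref{cl-core}(b) would extend them greedily to a $K_{r+1}$. Every $v\in V_i$ has $|N(v)\cap V_i|=o(1)$, so
\begin{equation}\label{eq-inside}
\sum_{i=1}^re(V_i)=o(|M|)=o(\omega).
\end{equation}

\subsection{Vertices with a small Perron entry}

Let $e_T$ be the weight of the edges meeting $T$, and let $Q_T=Q(G,x)-Q(G[L],x)$. The inequality $1\le2(1-x_ux_v)^2+2x_u^2x_v^2$ and (\ref{eq-id}) give
\[
e_T\le2\Delta+2r\pi(T)=o(1).
\]
For $z\in T$, put
\[
y_z=\min_i|N(z)\cap V_i|,\qquad h_z=|N(z)\cap L|-ry_z\ge0 .
\]
Claim \ref{cl-core}(c) gives $y_z=o(1)$. Since $(1-\varepsilon)|N(z)\cap C|\le\lambda x_z<\lambda\varepsilon$, we have $h_z=O(\varepsilon)$.

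All vertices of $G$ have the same weight, so we can choose sets $Y_i(z)\subseteq N(z)\cap V_i$ of weight $y_z$ for $1\le i\le r$. Define
\[
a_z=\sum_{v\in Y_1(z)\cup\dots\cup Y_r(z)}\tilde x_v,\qquad\rho=\max_{z:\,y_z>0}\frac{a_z^2}{\lambda y_z},
\]
where $\rho=0$ if there is no such $z$. As $|a_z-ry_z|\le\varepsilon ry_z$, we have $\rho=o(1)$ and $a_z=O(\rho)$ for all $z\in T$.

\begin{claim}\label{cl-light}
For every sequence $\mu=1+o(1)$, we have $e_T-\mu Q_T\ge(r-\mu\rho)D-o(\omega)$.
\end{claim}

\begin{proof}
Put $E_0=e(T)$ and $S=\sum_{z\in T}(\rho+h_z)h_z$. Note that
\begin{equation}\label{eq-eT}
e_T=\sum_{z\in T}(ry_z+h_z)+E_0 .
\end{equation}
Let $A$ be the adjacency operator of $G[T]$, acting on functions on $T$ with the weighted inner product. Its norm is at most $\sqrt{2E_0}=o(1)$.

We first bound $Q_T$. Let $b_z=\sum_{v\in N(z)\cap M}x_v$, and put $q=2h+b$ and $f=a+q$. Then $\sum_{v\in N(z)\cap L}x_v\le f_z$. Restricting $x$ to $T$, we get
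\[
Q_T\le2\langle x,f\rangle-\langle x,(\lambda-A)x\rangle\le\langle f,(\lambda-A)^{-1}f\rangle\le\frac{\|f\|^2}\lambda+\langle f,Af\rangle+\|Af\|^2 .
\]
The last step uses $(\lambda-A)^{-1}=\lambda^{-1}+\lambda^{-2}A+\lambda^{-2}A(\lambda-A)^{-1}A$ and $\lambda\ge2$. Expanding $f=a+q$ gives
\[
Q_T\le\frac{\|a\|^2}\lambda+O\bigl(\langle a,q\rangle+\|q\|^2+\langle a,Aa\rangle+\|Aa\|^2\bigr).
\]
We estimate these terms in turn.
\begin{itemize}
\item By the definition of $\rho$ and (\ref{eq-eT}), $\|a\|^2/\lambda\le\rho\sum_zy_z\le\rho(e_T-E_0)/r$.
\item We have $\langle a,Aa\rangle=O(\rho^2E_0)$ and $\|Aa\|^2\le2E_0\|a\|^2$. Both are $o(\rho E_0)$.
\item We have $\langle a,h\rangle+\|h\|^2=O(S)$.
\item We have $b_z\le\omega/\varepsilon$ and $b_z^2\le\omega|N(z)\cap L|$. So $\langle a,b\rangle\le2e_T\omega/\varepsilon$ and $\|b\|^2\le e_T\omega$. Both are $o(\omega)$.
\end{itemize}
Hence there is a constant $K$, depending only on $r$, such that
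\begin{equation}\label{eq-QT}
Q_T\le\frac\rho r(e_T-E_0)+KS+o(\rho E_0)+o(\omega).
\end{equation}

Next we color $G$. Put $\theta_z=(K+1)(\rho+h_z)$, which is at most $1$ for small $\varepsilon$. Give $V_i$ the color $i$. Independently for each $z\in T$, with probability $\theta_z$ give $z$ a color $i$ with $|N(z)\cap V_i|=y_z$, and otherwise give it a uniformly random color.

The neighbors of $z$ in $L$ that share its color have expected weight $y_z+(1-\theta_z)h_z/r$. An edge $zz'$ inside $T$ is monochromatic with probability at most $1/r+\theta_z\theta_{z'}$, and
\[
\sum_{zz'\in E(G[T])}\theta_z\theta_{z'}=O\bigl(\rho^2E_0+\rho E_0\max_zh_z+\langle h,Ah\rangle\bigr)=O(\varepsilon)\rho E_0+o(S).
\]
Since $D_r(G)\ge D$, we deduce from (\ref{eq-inside}) and (\ref{eq-eT}) that
\begin{equation}\label{eq-color}
rD\le e_T-(K+1-o(1))S+O(\varepsilon)\rho E_0+o(\omega).
\end{equation}
Applying (\ref{eq-QT}) and then (\ref{eq-color}), we obtain
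\begin{align*}
e_T-\mu Q_T&\ge\Bigl(1-\frac{\mu\rho}r\Bigr)e_T+\Bigl(\frac1r-o(1)\Bigr)\rho E_0-\mu KS-o(\omega)\\
&\ge(r-\mu\rho)D+(1-o(1))S+\Bigl(\frac1r-O(\varepsilon)\Bigr)\rho E_0-o(\omega).
\end{align*}
The two middle terms are non-negative when $\varepsilon$ is small enough.
\end{proof}

\subsection{Reduction to the graph $H_r$}

If $\rho>0$, let $z^*$ attain the maximum defining $\rho$, and put $y=y_{z^*}$ and $Y_i=Y_i(z^*)$. If $\rho=0$, let all $Y_i$ be empty. Put $Y=\bigcup_iY_i$ and $Z_i=V_i\setminus Y_i$. Let $G'$ be the complete $r$-partite graph with parts $V_1,\dots,V_r$, with those pairs inside $Y$ removed that are not edges of $G$.

\begin{claim}\label{cl-heavy}
For every sequence $\mu=1+o(1)$, we have $J_\mu(G[L],x)\ge J_\mu(G',\tilde x)+(\varepsilon^2-o(1))\omega$.
\end{claim}

\begin{proof}
In $J_\mu$, an edge $uv$ contributes $1-2\mu x_ux_v$ and a vertex $v$ contributes $\mu\lambda x_v^2$. We have $G[C]\subseteq G'[C]$, and every edge inside $C$ contributes a negative amount. So it suffices to compare the terms that involve $M$.

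Let $v\in M$ and $d=|N_G(v)\cap W|\le\lambda+o(1)$. In $J_\mu(G[L],x)$, the vertex $v$ and its edges to $W$ contribute
\[
d(1-2x_v)+\lambda x_v^2+o(x_v^2)=d(1-x_v)^2+(\lambda-d)x_v^2+o(x_v^2)
\]
per unit weight of $v$. This is at least $(\varepsilon^2-o(1))x_v^2$. Indeed, if $d<\lambda-\varepsilon$, the term $(\lambda-d)x_v^2$ suffices. Otherwise $x_v>1+\varepsilon$ and $d\ge2-\varepsilon$, and the term $d(1-x_v)^2$ suffices. The other edges of $G[L]$ that meet $M$ contribute at least
\[
-2\mu\Bigl(\sum_{v\in M}x_v\Bigr)\Bigl(\sum_{u\in L\setminus W}x_u\Bigr)\ge-\frac{2\mu\,\omega\,\pi(L\setminus W)}{\varepsilon^2}=-o(\omega).
\]

In $G'$, each $v\in M$ has neighbors of weight $\lambda+o(1)$ in $W$, since $|Y|=o(1)$, and neighbors of weight $o(1)$ outside $W$. As $\tilde x_v=1$, the terms of $J_\mu(G',\tilde x)$ that involve $M$ sum to $o(|M|)=o(\omega)$.
\end{proof}

We have $m=J_\mu(G,x)=J_\mu(G[L],x)+e_T-\mu Q_T$. The gain in Claim \ref{cl-heavy} absorbs the error in Claim \ref{cl-light}. Thus, for every sequence $\mu=1+o(1)$, we eventually have
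\begin{equation}\label{eq-exact}
J_\mu(G',\tilde x)+(r-\mu\rho)D\le m .
\end{equation}

\begin{claim}\label{cl-sym}
We have $\rho>0$, and there is a weighted graph $G^*=H_r(D/y,y;n_1,\dots,n_r)$ with $n_i=1+o(1)$, $e(G^*)\le m$ and $\lambda(G^*)\ge\lambda$.
\end{claim}

\begin{proof}
If $\rho>0$, let $H$ be obtained from $G'$ by adding a vertex $u_0$ of weight $D/y$ with neighborhood $Y$, and set $\tilde x_{u_0}=a_{z^*}/\lambda$. This raises $e$ by $rD$ and $Q$ by $\rho D$. So (\ref{eq-exact}) says that $J_\mu(H,\tilde x)\le m$. If $\rho=0$, let $H=G'$, so that $J_\mu(H,\tilde x)\le m-rD$. In both cases $Q(H,\tilde x)=o(1)$.

The vertices of $Z_i$ have the common neighborhood $L\setminus V_i$. Multiplying their weights by $1+\eta$ changes $e$ and $Q$ linearly in $\eta$, and both slopes are $\lambda+o(1)$. Let $\mu_i=1+o(1)$ be the slope of $e$ divided by the slope of $Q$. This operation preserves $J_{\mu_i}$. When $Q=o(1)$, some $\eta=o(1)$ makes $Q=0$, and then $e=J_{\mu_i}$. We call this \emph{adjusting} $Z_i$.

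Adjust $Z_1$. If $\rho=0$, we get an $r$-partite weighted graph with spectral radius at least $r-1$ and size at most $m-rD<\binom r2$. This contradicts Theorem \ref{thm-NN}. So $\rho>0$, and now
\begin{equation}\label{eq-inv}
Q(H,\tilde x)=0,\qquad e(H)\le m .
\end{equation}

Consider $i=1,\dots,r$ in turn, with $\mu_i$ computed in the current graph. The set $Y_i$ is independent in $H$, so $J_{\mu_i}$ is an affine function of the weights on $Y_i$. We can therefore move the whole weight $y$ of $Y_i$ to one vertex $u_i$, and delete the others, without increasing $J_{\mu_i}$. This does not affect $\mu_i$. It changes $Q$ by $O(y)=o(1)$, because $(D/y)\tilde x_{u_0}=O(D)$. Adjusting $Z_i$ then restores (\ref{eq-inv}).

The vertices $u_1,\dots,u_r$ lie in $N_G(z^*)$, so two of them are non-adjacent in $G$, and hence in $H$. We may assume that these are $u_1$ and $u_2$. Add all other missing edges among $u_1,\dots,u_r$. This does not affect $\mu_1$, does not increase $J_{\mu_1}$, and changes $Q$ by $o(1)$. Adjusting $Z_1$ restores (\ref{eq-inv}) once more. Finally, merge each $Z_i$ into one vertex $v_i$ of the same total weight, which changes neither the size nor the spectral radius.
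\end{proof}

\begin{claim}\label{cl-final}
We have $\Delta_r(G^*)\ge rD-(2+o(1))y_0y+(1+o(1))y^2$.
\end{claim}

\begin{proof}
Theorem \ref{thm-NN} and Claim \ref{cl-sym} give $\lambda(G^*)=\lambda+o(1)$. As $2y_0=(1+o(1))r^2D/\lambda$, the claim is equivalent to
\[
\Delta_r(G^*)\ge rD-(1+o(1))\frac{r^2Dy}{\lambda(G^*)}+(1+o(1))y^2 .
\]
This inequality is homogeneous in the weights, where $D$ is the weight of the edge $u_0u_1$. So we may rescale by a factor $1+o(1)$ and assume that $\lambda(G^*)=\lambda$.

Let $\xi$ be the Perron vector of $G^*$ with $\sum_v\xi_v^2=r$, and let $\xi^*=\max_{i\ge1}\xi_{u_i}$. Then $\xi_{u_0}=O(y\xi^*)$, and the eigenvalue equations give
\[
\xi_{v_i}=O(1),\qquad\xi_{u_i}=\xi_{v_i}+O((D+y)\xi^*)\qquad(1\le i\le r).
\]
Hence $\xi^*=O(1)$. The equations at $v_1,\dots,v_r$ now show that the values $\xi_{v_i}$ agree up to $o(1)$. The vertex $u_0$ contributes $p:=(D/y)\xi_{u_0}^2=O(Dy)$ to $\sum_v\xi_v^2$. Therefore $\xi=1+o(1)$ outside $u_0$, and
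\[
\xi_{u_0}=(1+o(1))\frac{ry}\lambda,\qquad p=(1+o(1))\frac{r^2Dy}{\lambda^2}.
\]

Apply the identity (\ref{eq-id}) to $G^*$. In its first term, the edges at $u_0$ contribute at least $rD-(2+o(1))r^2Dy/\lambda$. For the second term, note that $G^*-u_0$ is $r$-partite and misses the edge $u_1u_2$. Hence
\[
\sum_{uv\in E(G^*)}\xi_u^2\xi_v^2\le\tbinom r2\Bigl(1-\frac pr\Bigr)^2-(1+o(1))y^2+O(py).
\]
So the second term is at least $(\lambda-o(1))p+(1+o(1))y^2$. Adding the two bounds proves the claim.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm-r}, and of Theorem \ref{thm-main} for $r\ge3$}]
Claim \ref{cl-sym} gives $\Delta\ge\Delta_r(G^*)$. By Claim \ref{cl-final},
\[
\Delta\ge rD-(2+o(1))y_0y+(1+o(1))y^2\ge rD-(1+o(1))y_0^2 .
\]
In view of (\ref{eq-y0}), this is Theorem \ref{thm-r}. Comparing the first inequality with (\ref{eq-assume}), we get $y=(1+o(1))y_0$. So the weight of $u_0$ is $D/y=2(r-1)/r^2+o(1)<1/2$, and Lemma \ref{lem-Hr}(a) gives $D_r(G^*)\ge D$. Undoing the normalization proves Theorem \ref{thm-main}.
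\end{proof}

\section{Concluding remarks}\label{sec5}

As in \cite{KRS}, our results hold near the extremal bound, and the constants $\delta_r$ that the proofs give are very small. For triangle-free graphs we expect a much larger range, in analogy with \cite{EGS}. We have not been able to prove this.

\begin{conjecture}
Theorem \ref{thm-two} holds with $\delta_2=1/5$.
\end{conjecture}

The conjectured inequality holds for $s=1$ by Theorem \ref{thm-ZS}. It also holds at the endpoint $s^2=m/5$, by (\ref{eq-easy}) and $\beta(5)=2$. The main obstacle in our proof is the term $\kappa'_A\kappa'_B$ in (\ref{eq-CS}), which appears when both sides of the cut contain edges.

Theorem \ref{thm-two} determines the extremal graph when $D=s^2$ is a perfect square and $2s$ divides $m-3s^2$. For the other values there remains a problem of integrality, which was solved for $D=1$ and large $m$ in \cite{LFP}.

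\begin{question}
For a fixed integer $D\ge2$ and large $m$, which triangle-free graphs with $m$ edges and $D_2(G)\ge D$ have the largest spectral radius?
\end{question}

\end{document}
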